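\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\eps{\epsilon}
\def\lamn{\Lambda_N}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\cC{\mathcal C}
\def\fC{\mathfrak C}
\def\f{\mathrm f}
\def\w{\mathrm w}
\def\1{\mathbf 1}
\def\TV#1#2{\Vert #1-#2\Vert_{\mathrm{TV}}}

\title{A short proof of the phase transition for the two-dimensional random field Ising/FK-Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hao, Huang and Xia determined how strong an i.i.d.\ Gaussian field must be to change the planar FK-Ising measure on a box of size $N$ in total variation. The threshold is $N^{-1}$, $N^{-15/16}$ or $N^{-1/2}$ according as $T<T_c$, $T=T_c$ or $T>T_c$. We give a short proof of their theorem, with stronger estimates. Below the threshold, a second moment identity replaces the random field by a constant one. Above it, we freeze all edges except those at sites surrounded by eight open edges. What remains is, in each cluster, an explicit mixture of two Bernoulli product measures. Neither part needs an estimate on the disordered partition function or a large deviation theorem for cluster sizes.
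\end{abstract}

\section{Introduction}

The planar Ising model is very sensitive to a random external field. As predicted by Imry and Ma \cite{IM75} and proved in \cite{AW90}, a field of any fixed strength $\eps>0$ destroys long-range order, and by \cite{DX21,AHP20} the boundary influence decays exponentially. A transition reappears when $\eps$ decreases with the size $N$ of the box. The relevant length scale at low temperature was found in \cite{DW23,DZ24}. At the critical temperature the relevant strength is $N^{-7/8}$, for the partition function \cite{CSZ17}, the magnetization field \cite{BS22} and the boundary influence \cite{DHX23}. Interfaces in a weak random field are studied in \cite{HPX26}; see also \cite{Pl26}.

Hao, Huang and Xia \cite{HHX25} asked at which strength the whole measure changes, in the sense of {\bf total variation distance}. They answered the question for the random field Ising model (RFIM) and for the random field FK-Ising model (RFFKIM). Their proof for the RFFKIM, the only earlier one we know of, uses chaos expansions, new large deviation bounds for critical clusters, three anticoncentration arguments and two coarse-graining schemes. The purpose of this paper is to reach the same theorem by a much shorter route.

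\subsection{A warm-up: the random field Ising model}

Let $h=(h_x)$ be i.i.d.\ standard Gaussian variables with law $\P$, and let $\mu^{\xi,\eps h}_{T,\lamn}$ be the Ising measure on $\lamn=[-N,N]^2\cap\Z^2$ with boundary condition $\xi$ and field $\eps h$. Definitions are collected in Section~\ref{sec:prelim}.

\begin{thm}[{\cite[Theorem 1.1]{HHX25}}]\label{thm:ising}
Given $T>0$ and $K\ge1$, there is $c=c(T,K)>0$ with the following property. For any $N\ge1$, $\eps>0$ and $\xi$, put $D=\TV{\mu^{\xi,\eps h}_{T,\lamn}}{\mu^{\xi,0}_{T,\lamn}}$ and $\delta=\eps N$. Then
\begin{align}
\P\big(D>c^{-1}\delta^{1/2}\big)&\le c^{-1}\exp(-c\delta^{-1/4}),\label{eq:ising-ac}\\
\P\big(D<1-c^{-1}\delta^{-1/2}\big)&\le c^{-1}\exp(-c\delta)\qquad\text{if }\delta\le KN^2\ln(3N).\label{eq:ising-sing}
\end{align}
\end{thm}

\subsection{Main results}

Let $\phi^{\gamma,\eps h}_{p,\lamn}$ be the FK-Ising measure with $p=1-e^{-2/T}$, boundary condition $\gamma$ and field $\eps h$. Let $T_c$ be the critical temperature, and set
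$$
\alpha=\alpha(T)=\begin{cases}1,&0<T<T_c,\\ 15/16,&T=T_c,\\ 1/2,&T>T_c.\end{cases}
$$

\begin{thm}[{\cite[Theorem 1.3]{HHX25}}]\label{thm:main}
Given $T>0$ and $K\ge1$, there is $c=c(T,K)>0$ with the following property. For any $N\ge1$, $\eps>0$ and $\gamma$, put $D=\TV{\phi^{\gamma,\eps h}_{p,\lamn}}{\phi^{\gamma,0}_{p,\lamn}}$ and $\delta=\eps N^{\alpha}$. Then
\begin{align}
\P\big(D>c^{-1}\delta^{1/2}\big)&\le c^{-1}\exp(-c\delta^{-1/4}),\label{eq:ac}\\
\P\big(D<1-c^{-1}\delta^{-1/2}\big)&\le c^{-1}\exp(-c\delta)\qquad\text{if }\delta\le KN^2\ln(3N).\label{eq:sing}
\end{align}
\end{thm}

\begin{rmk}
The condition on $\delta$ holds for all $\eps\le N$. It is not written in \cite{HHX25}, but it cannot be dropped or weakened: by Proposition~\ref{prop:range}, the inequalities \eqref{eq:ising-sing} and \eqref{eq:sing} are false for larger fields. So both theorems are proved here on the whole range in which they are true.
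\end{rmk}

The proof gives more. With constants depending only on $T$, for all $\eps>0$ and $q\ge2$, the distance in Theorem~\ref{thm:main} satisfies
\begin{align}
(\E D^q)^{1/q}&\le Cq\,\delta^2,\label{eq:strong-ac}\\
\E(1-D)^2&\le C\exp\big(-c\min\{\delta^{2/\alpha},N^2\}\big).\label{eq:strong-sing}
\end{align}
The phase transition can be read off from these two bounds, with no upper limit on $\eps$.

\begin{cor}
Fix $T>0$ and let $N\to\infty$, with $\eps=\eps(N)$ and arbitrary boundary conditions. The distance $D$ in Theorem~\ref{thm:main} tends in probability to $0$ if $\eps N^\alpha\to0$, and to $1$ if $\eps N^\alpha\to\infty$.
\end{cor}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} defines the models and states the classical results that we quote. No lemma of \cite{HHX25} is used. Section~\ref{sec:warm} introduces two general inequalities and applies them to Theorem~\ref{thm:ising}. Sections~\ref{sec:ac} and \ref{sec:sing} apply them to \eqref{eq:ac} and \eqref{eq:sing}. Two routine estimates on the model without field are proved in Appendix~\ref{sec:pure}. Appendix~\ref{sec:large} deals with the extreme range $\delta>N^2$, where $\eps>N$.

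Several ideas come from earlier work. From \cite{HHX25} we keep the averaging over $h$ for a fixed configuration of the pure model, the plan of conditioning until a product structure appears (in Section~\ref{sec:warm-sing} the conditioning is essentially theirs), and the block size $\eps^{-1/\alpha}$. Second moments and hypercontractivity are standard for weak disorder; see \cite{CSZ17,DHX23,HHX25}. Proving singularity through the Hellinger affinity goes back to Kakutani \cite{Kak48}. Bounding exponential moments of the magnetization by its variance, and counting blocks that contain a cluster of suitable size, are techniques of Camia, Garban and Newman \cite{CGN15,CGN16}, and Appendix~\ref{sec:pure} adapts arguments from \cite{CGN14,CGN15}. The simplification comes from Lemma~\ref{lem:hyper} together with the identity \eqref{eq:identity}, and from the resampling in Lemma~\ref{lem:ring}. The use of a local pattern there is in the spirit of Kesten's pattern theorem \cite{Kes63}.

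\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation}

Constants $c,C>0$ depend only on $T$ (and on $K$ in Appendix~\ref{sec:large}), and may change at each appearance unless they carry a subscript. We write $\nu[F]$ for the mean of $F$ under a measure $\nu$, and $\Vert\cdot\Vert_q$ for the norm of $L^q(\P)$. Let $\partial\lamn=\lamn\setminus\Lambda_{N-1}$ and
$$
n=|\lamn|,\qquad \lambda=\eps/T,\qquad h_A=\sum_{x\in A}h_x,\qquad t_A=\tanh(\lambda h_A),\qquad t_x=t_{\{x\}}.
$$
We will use the sparse set $U_N=(4\Z)^2\cap\Lambda_{N-2}$, which has at least $cN^2$ points when $N\ge2$.

For nonempty $A$ we have $\P(|h_A|\ge1)\ge1/4$, and hence
\begin{equation}\label{eq:tanh}
\E t_A^2\ge c\min\{\eps,1\}^2.
\end{equation}
If $a>0$ and $Y$ takes values in $[0,1]$, convexity gives $e^{-aY}\le1-(1-e^{-a})Y$. So, under any probability measure $\nu$,
\begin{equation}\label{eq:laplace}
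\nu[e^{-aY}]\le\exp\big(-(1-e^{-a})\,\nu[Y]\big).
\end{equation}

\subsection{The RFIM and the RFFKIM}

For $\xi\in\{-1,0,1\}^{\Z^2}$, the RFIM is the probability measure on $\{-1,1\}^{\lamn}$ given by
$$
\mu^{\xi,\eps h}_{T,\lamn}(\sigma)\propto\exp\Big(\frac1T\sum_{\{x,y\}\in E}\sigma_x\sigma_y+\frac1T\sum_{x\in\lamn,\,y\notin\lamn,\,x\sim y}\sigma_x\xi_y+\lambda\,h\cdot\sigma\Big),
$$
where $E$ is the edge set of $\lamn$ and $h\cdot\sigma=\sum_{x\in\lamn}h_x\sigma_x$.

An FK boundary condition $\gamma$ is a partition of $\partial\lamn$. The free condition $\f$ consists of singletons and the wired condition $\w$ has one class. Given $\omega\in\{0,1\}^E$, an edge $e$ is open if $\omega_e=1$. Joining the endpoints of each open edge, and the vertices in each class of $\gamma$, splits $\lamn$ into a family $\fC(\omega)$ of clusters. We write $x\leftrightarrow y$ if $x$ and $y$ lie in the same cluster. The RFFKIM is
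\begin{equation}\label{eq:def}
\phi^{\gamma,\eps h}_{p,\lamn}(\omega)\propto\prod_{e\in E}p^{\omega_e}(1-p)^{1-\omega_e}\prod_{\cC\in\fC(\omega)}2\cosh(\lambda h_\cC).
\end{equation}
We abbreviate this measure to $\phi^h$, and the pure measure $\phi^{\gamma,0}_{p,\lamn}$ to $\phi^\gamma_N$ or $\phi$.

\subsection{Basic properties of the pure model}\label{sec:basic}

Properties (i) and (ii) can be found in \cite{Gri06}.

\begin{enumerate}[(i)]
\item {\bf Monotonicity.} Increasing events are positively correlated (FKG). Given the edges outside a subgraph, the law inside is an FK-Ising measure with the induced boundary condition (DMP). It lies stochastically between the free and the wired measure (CBC). The measures increase with $p$.

\item {\bf Finite energy.} Given all other edges, an edge is open with probability in $[p/2,p]$.

\item {\bf One-arm probability.} Let $\pi(k)=\phi^\w_k(0\leftrightarrow\partial\Lambda_k)$ for $k\ge1$, and $\pi(0)=1$. This is the magnetization at the center of a box with plus boundary condition. For $k\ge1$,
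$$
\pi(k)\ge c\ \ (T<T_c),\qquad ck^{-1/8}\le\pi(k)\le Ck^{-1/8}\ \ (T=T_c),\qquad\pi(k)\le e^{-ck}\ \ (T>T_c).
$$
The first bound is the positivity of the spontaneous magnetization. For the second see \cite[Theorem 1.2]{CHI15} or \cite{DHN11}, and for the third see \cite[Theorem 1.2]{DRT19}.

\item {\bf Circuits.} If $T\le T_c$ and $M$ is a positive multiple of $4$, then with $\phi^\f_M$-probability at least $c$ an open circuit in $\Lambda_M\setminus\Lambda_{M/2}$ surrounds $\Lambda_{M/2}$. This follows from the RSW bound \cite[Theorem 1]{DHN11} for four rectangles and from (i).
\end{enumerate}

\subsection{The Edwards--Sokal coupling and two classical inequalities}

Sample $\omega$ from $\phi$ and give each cluster an independent uniform sign. The resulting spins $\sigma$ form the zero-field Ising model on the graph obtained from $\lamn$ by collapsing each class of $\gamma$ to a point \cite{ES88}.

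For a zero-field ferromagnetic Ising model on any finite graph, a linear combination $S$ of the spins with nonnegative coefficients satisfies $\langle e^{zS}\rangle\le\exp(z^2\langle S^2\rangle/2)$ for all real $z$. This is Newman's consequence of the Lee--Yang theorem \cite{New75}. It also follows from the GHS inequality, by which the second derivative of $\ln\langle e^{zS}\rangle$ is largest at $z=0$. Taking $S=\sum_{x\in\lamn}\sigma_x$ and averaging over the signs, we obtain
\begin{equation}\label{eq:newman}
\phi\Big[\prod_{\cC\in\fC}\cosh(z|\cC|)\Big]\le e^{z^2\chi/2},\qquad\text{where }\chi=\phi\Big[\sum_{\cC\in\fC}|\cC|^2\Big]=\sum_{x,y\in\lamn}\phi(x\leftrightarrow y).
\end{equation}

For $\theta\in[0,1]$, let $P_\theta F(h)$ be the mean of $F(\theta h+\sqrt{1-\theta^2}\,h')$ over an independent copy $h'$ of $h$. Nelson's hypercontractive inequality \cite{Nel73} states that
\begin{equation}\label{eq:nelson}
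\Vert P_\theta F\Vert_q\le\Vert F\Vert_2\qquad\text{if }q\ge2\text{ and }\theta^2\le1/(q-1).
\end{equation}

\section{Proof of Theorem~\ref{thm:ising}}\label{sec:warm}

Each half of the proof rests on a general lemma that will be used again for the RFFKIM. As in \cite{HHX25}, we call upper bounds on $D$ ``absolute continuity'' and lower bounds ``singularity''. Since $0\le D\le1$ and $c$ may be taken small, in both theorems we may assume $\delta\le1/2$ for the first inequality and $\delta\ge1$ for the second.

\subsection{Obtaining absolute continuity from hypercontractivity}

\begin{lem}\label{lem:hyper}
Let $\Pi$ be the law of a pair $(\omega,\sigma)$, where $\omega$ takes finitely many values and $\sigma\in\{-1,1\}^{\lamn}$. Let $\nu$ be the law of $\omega$, let
$$
L_s(h,\omega)=\Pi\big[\exp(s\,h\cdot\sigma-s^2n/2)\,\big|\,\omega\big],
$$
and let $\nu^h$ be the probability measure proportional to $L_\lambda(h,\cdot)\,\nu$. Then $D=\TV{\nu^h}{\nu}$ satisfies
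$$
\Vert D\Vert_q^2\le2\ln\nu\big[\E L_{\lambda\sqrt q}^2\big]\qquad\text{for all }q\ge2.
$$
\end{lem}

\begin{proof}
The triangle inequality removes the normalizing constant $W=\nu[L_\lambda]$:
$$
2D=\nu\big[|L_\lambda/W-1|\big]\le\nu\big[|L_\lambda-1|\big]+|1-W|\le2\nu\big[|L_\lambda-1|\big].
$$
A Gaussian integration gives $P_\theta L_s=L_{\theta s}$ for each $\omega$. Apply the inequalities of Minkowski and Jensen, and then \eqref{eq:nelson} with $\theta=q^{-1/2}$. As $\E L_s=1$, we get
$$
\Vert D\Vert_q^2\le\nu\big[\Vert L_\lambda-1\Vert_q^2\big]\le\nu\big[\Vert L_{\lambda\sqrt q}-1\Vert_2^2\big]=\nu\big[\E L_{\lambda\sqrt q}^2\big]-1.
$$
Finally, $D\le1$, and $\min\{1,y-1\}\le2\ln y$ for $y\ge1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:ising-ac}]
Take $\omega=\sigma$ with law $\mu^{\xi,0}_{T,\lamn}$. Then $\E L_s^2=e^{s^2n}$, so $\Vert D\Vert_q\le C\sqrt q\,\delta$. Markov's inequality with $q=1/\delta$ gives $\P(D>eC\delta^{1/2})\le e^{-1/\delta}\le\exp(-\delta^{-1/4})$.
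\end{proof}

\subsection{Obtaining singularity from conditioning}\label{sec:warm-sing}

The {\bf Hellinger affinity} of two probability measures on a finite set is
$$\rho(\mu,\nu)=\sum_\omega\sqrt{\mu(\omega)\nu(\omega)}\in[0,1].$$
It is multiplicative over products. All measures below have full support, so $\rho(\mu,\nu)=\mu[\sqrt{d\nu/d\mu}\,]$.

\begin{lem}\label{lem:aff}
\begin{enumerate}[(i)]
\item For any function $\eta$ of the configuration,
$$(1-\TV\mu\nu)^2\le\mu\big[\rho\big(\mu(\cdot\mid\eta),\nu(\cdot\mid\eta)\big)\big].$$
\item If $\mu$ and $\nu$ are products of Bernoulli laws with parameters $(a_x)$ and $(b_x)$, then $\rho(\mu,\nu)\le\exp(-\frac12\sum_x(a_x-b_x)^2)$.
\item If $\nu$ is a convex combination of $\nu'$ and $\nu''$, then $\rho(\mu,\nu)\le\rho(\mu,\nu')+\rho(\mu,\nu'')$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), write $\rho_\eta$ for the affinity of the conditional laws. By Cauchy--Schwarz,
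$$
1-\TV\mu\nu=\sum_\omega\min\{\mu(\omega),\nu(\omega)\}\le\rho(\mu,\nu)=\sum_\eta\sqrt{\mu(\eta)\nu(\eta)}\,\rho_\eta\le\mu[\rho_\eta^2]^{1/2}\le\mu[\rho_\eta]^{1/2}.
$$
For (ii) it suffices to treat one coordinate, where Cauchy--Schwarz gives
$$
\big(\sqrt{ab}+\sqrt{(1-b)(1-a)}\big)^2\le(a+1-b)(b+1-a)=1-(a-b)^2.
$$
Part (iii) follows from $\sqrt\nu\le\sqrt{\nu'}+\sqrt{\nu''}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:ising-sing} for $\delta\le N^2$]
Given the spins outside $U_N$, those in $U_N$ are independent under both measures. The conditional probability of $\sigma_x=1$ is some $a_x\in[c,1-c]$ without the field, and with the field it is
$$
b_x=a_x+\frac{2a_x(1-a_x)t_x}{1+(2a_x-1)t_x}.
$$
Thus $|a_x-b_x|\ge c|t_x|$, and Lemma~\ref{lem:aff} yields
\begin{equation}\label{eq:ising-det}
(1-D)^2\le\exp\Big(-c\sum_{x\in U_N}t_x^2\Big).
\end{equation}
By \eqref{eq:tanh} and \eqref{eq:laplace}, $\E(1-D)^2\le C\exp(-c\min\{\delta^2,N^2\})$. For $1\le\delta\le N^2$ it follows that
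\begin{equation}\label{eq:markov}
\P(1-D>\delta^{-1/2})\le\delta\,\E(1-D)^2\le C\delta e^{-c\delta}\le C'e^{-c\delta/2},
\end{equation}
which gives \eqref{eq:ising-sing}.
\end{proof}

\section{Absolute continuity for weak disorder}\label{sec:ac}

In this section and the next, $D$ and $\delta$ are as in Theorem~\ref{thm:main}. The temperature enters the proof of \eqref{eq:ac} only through the following bound on the quantity $\chi$ in \eqref{eq:newman}. It is proved in Appendix~\ref{sec:pure} by summing one-arm probabilities.

\begin{lem}\label{lem:chi}
For every $T>0$, $N\ge1$ and $\gamma$, we have $\chi\le CN^{4\alpha}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}: part one]
Let $\Pi$ in Lemma~\ref{lem:hyper} be the Edwards--Sokal coupling. Then
$$
L_s(h,\omega)=\prod_{\cC\in\fC(\omega)}e^{-s^2|\cC|/2}\cosh(sh_\cC),
$$
so $\nu^h=\phi^h$ by \eqref{eq:def}. For fixed $\omega$ the variables $h_\cC$ are independent. A centered Gaussian variable $Z$ of variance $v$ satisfies $e^{-v}\E\cosh^2Z=\cosh v$. Therefore
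\begin{equation}\label{eq:identity}
\E L_s^2=\prod_{\cC\in\fC(\omega)}\cosh(s^2|\cC|).
\end{equation}
This is the weight that the \emph{constant} field $s^2$ gives to $\omega$. Lemma~\ref{lem:hyper}, \eqref{eq:newman} with $z=q\lambda^2$, and Lemma~\ref{lem:chi} now give
$$
\Vert D\Vert_q\le q\lambda^2\sqrt\chi\le Cq\,\delta^2,
$$
which is \eqref{eq:strong-ac}. For $\delta\le1/2$, Markov's inequality with $q=\delta^{-3/2}$ yields $\P(D>eC\delta^{1/2})\le\exp(-\delta^{-3/2})$. This implies \eqref{eq:ac}.
\end{proof}

\section{Singularity for strong disorder}\label{sec:sing}

The field acts on $\phi^h$ through entire clusters, so there is no domain Markov property to rely on. We therefore resample only edges that can attach a single site to a cluster and can make no other connection.

\subsection{Resampling inside open rings}

\begin{defi}\label{def:ring}
The {\bf ring} $R_x$ of $x\in U_N$ is the set of eight vertices at $\ell^\infty$-distance $1$ from $x$. The {\bf spokes} of $x$ are the four edges at $x$. We call $x$ {\bf ringed} in $\omega$ if the eight edges with both endpoints in $R_x$ are open.

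Let $I$ be the set of ringed sites, and let $\eta$ be obtained from $\omega$ by closing all their spokes. The clusters of $\eta$, other than the singletons $\{x\}$ with $x\in I$, are called {\bf cores}. For a core $B$, put $I_B=\{x\in I:R_x\subset B\}$.
\end{defi}

The sets $I_B$ partition $I$. No spoke is an edge of a ring, so $\eta$ determines $I$, and conditioning on $\eta$ leaves exactly the spokes of $I$ unspecified.

\begin{lem}\label{lem:ring}
For every $T>0$ and every field $h$,
\begin{equation}\label{eq:master}
(1-D)^2\le\phi\Big[\prod_{B\text{ core}}\rho_B\Big],
\end{equation}
where $\rho_B\in[0,1]$ depends on the field only through its values on $B\cup I_B$, and
\begin{align}
\rho_B&\le2\exp\Big(-c\sum_{x\in I_B}t_x^2\Big)&&\text{for every core }B,\label{eq:many}\\
\rho_B&\le\exp(-c\,t_B^2t_x^2)&&\text{if }I_B=\{x\}.\label{eq:one}
\end{align}
\end{lem}

\begin{proof}
Condition on $\eta$. For $x\in I$, let $\zeta_x$ be the indicator that some spoke of $x$ is open. All four neighbors of $x$ lie in one core. Hence the clusters of $\omega$ are
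\begin{equation}\label{eq:clusters}
B\cup\{x\in I_B:\zeta_x=1\}\ \text{ for each core }B,\qquad\{x\}\ \text{ for each }x\in I\text{ with }\zeta_x=0.
\end{equation}
Their number is a constant minus $\sum_x\zeta_x$. So under $\phi(\cdot\mid\eta)$ the $\zeta_x$ are independent Bernoulli variables with parameter
$$
r=\frac{1-(1-p)^4}{1+(1-p)^4}\in(0,1).
$$
By \eqref{eq:def} and \eqref{eq:clusters}, the density of $\phi^h(\cdot\mid\eta)$ with respect to $\phi(\cdot\mid\eta)$ is proportional to $\prod_BF_B$, where
\begin{equation}\label{eq:mixture}
F_B=\frac{2\cosh\big(\lambda h_B+\lambda\sum_{x\in I_B}\zeta_xh_x\big)}{\prod_{x\in I_B}\cosh(\lambda h_x)^{\zeta_x}}
=e^{\lambda h_B}\prod_{x\in I_B}(1+t_x\zeta_x)+e^{-\lambda h_B}\prod_{x\in I_B}(1-t_x\zeta_x).
\end{equation}
Let $\nu_0$ be the Bernoulli$(r)$ product law on $\{0,1\}^{I_B}$, let $\mu_B$ be the probability measure proportional to $F_B\nu_0$, and put $\rho_B=\rho(\nu_0,\mu_B)$. The density depends only on $\zeta$ and factorizes over the cores, so the affinity of the two conditional laws is $\prod_B\rho_B$. Lemma~\ref{lem:aff}(i) gives \eqref{eq:master}.

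For $u\in(-1,1)^{I_B}$, let $\nu_u$ be the probability measure proportional to $\prod_x(1+u_x\zeta_x)\,\nu_0$. It is a Bernoulli product law with parameters $r+r(1-r)u_x/(1+ru_x)$. By Lemma~\ref{lem:aff}(ii),
$$
\rho(\nu_0,\nu_u)\le\exp\Big(-c\sum_{x\in I_B}u_x^2\Big).
$$
Formula \eqref{eq:mixture} shows that $\mu_B$ is a convex combination of $\nu_t$ and $\nu_{-t}$, with $t=(t_x)_{x\in I_B}$. So \eqref{eq:many} follows from Lemma~\ref{lem:aff}(iii). If $I_B=\{x\}$, then $F_B=2\cosh(\lambda h_B)(1+t_Bt_x\zeta_x)$. In that case $\mu_B=\nu_{t_Bt_x}$, which gives \eqref{eq:one}.
\end{proof}

It remains to find cores to which these bounds apply. Small cores suffice for $T>T_c$, and large ones are used for $T\le T_c$.

\subsection{The high-temperature case}

The following bound holds at every temperature.

\begin{prop}\label{prop:small}
Let $Y_x=t_x^2\,t_{R_x}^2$. For every $T>0$ and every field $h$,
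\begin{equation}\label{eq:det}
(1-D)^2\le\exp\Big(-c\sum_{x\in U_N}Y_x\Big).
\end{equation}
Consequently, $\E(1-D)^2\le C\exp(-c\min\{\eps,1\}^4N^2)$.
\end{prop}

\begin{proof}
Let $A_x$ be the event that $x$ is ringed and the twelve edges leaving $R_x\cup\{x\}$ are closed. The ring $R_x$ does not meet $\partial\lamn$, so on $A_x$ it is a core with $I_{R_x}=\{x\}$. By \eqref{eq:master} and \eqref{eq:one},
$$
(1-D)^2\le\phi\Big[\prod_{x\in U_N}\exp(-cY_x\1_{A_x})\Big].
$$
The events $A_x$ concern disjoint sets of twenty edges. By finite energy, each has probability at least $c$ given all edges outside its own set. Applying \eqref{eq:laplace} conditionally, one site at a time, proves \eqref{eq:det}.

Under $\P$ the $Y_x$ are independent, and $\E Y_x=\E t_x^2\,\E t_{R_x}^2\ge c\min\{\eps,1\}^4$ by \eqref{eq:tanh}. Another use of \eqref{eq:laplace} gives the second claim.
\end{proof}

\subsection{Critical-temperature and low-temperature cases}

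For a configuration on $\Lambda_M$ with free boundary condition, let $X_M$ be the largest number of ringed sites of $U_M$ whose rings lie in a single cluster. This is an increasing function of the configuration. The next lemma is a second moment estimate, proved in Appendix~\ref{sec:pure}.

\begin{lem}\label{lem:big}
For $T\le T_c$ there is $c_1>0$ such that $\phi^\f_M(X_M\ge c_1M^{2\alpha})\ge c_1$ for every positive multiple $M$ of $4$.
\end{lem}

\begin{prop}\label{prop:big}
If $T\le T_c$ and $\eps\le1$, then $\E(1-D)^2\le C\exp(-c\,\eps^{2/\alpha}N^2)$.
\end{prop}

\begin{proof}
For fixed $\omega$, the $\rho_B$ are independent under $\P$, because the sets $B\cup I_B$ are disjoint. By \eqref{eq:many}, \eqref{eq:tanh} and \eqref{eq:laplace},
$$
\E\rho_B\le2\exp(-c_2\eps^2|I_B|).
$$
Let $M$ be the least positive multiple of $4$ with $c_1c_2\eps^2M^{2\alpha}\ge\ln4$. Then $M\le C\eps^{-1/\alpha}$. If $M>N$, the claim holds by taking $C$ large. Otherwise $\lamn$ contains $m\ge(N/4M)^2$ disjoint blocks $z+\Lambda_M$ with $z\in(3M\Z)^2$. For each of them, $z+U_M\subset U_N$.

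Call a block good if the configuration inside it, translated to $\Lambda_M$, has $X_M\ge c_1M^{2\alpha}$. Let $G$ be the number of good blocks. By \eqref{eq:clusters}, open rings in the same cluster lie in the same core. So we can assign to each good block a core $B$ such that $I_B$ has at least $c_1M^{2\alpha}$ points in that block. If $B$ is assigned to $j\ge1$ blocks, then $|I_B|\ge jc_1M^{2\alpha}$, and thus $\E\rho_B\le2\cdot4^{-j}\le2^{-j}$. For the other cores we use $\rho_B\le1$. Hence $\E\prod_B\rho_B\le2^{-G}$, however the blocks are connected to each other.

By DMP, CBC and Lemma~\ref{lem:big}, a block is good with probability at least $c_1$ given all edges outside it. Now \eqref{eq:master} gives
\[
\E(1-D)^2\le\phi[2^{-G}]\le(1-c_1/2)^m\le\exp(-c\,\eps^{2/\alpha}N^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: part two]
Note that $\eps^{2/\alpha}N^2=\delta^{2/\alpha}$. So \eqref{eq:strong-sing} follows from Proposition~\ref{prop:small} if $T>T_c$ or $\eps>1$, and from Proposition~\ref{prop:big} otherwise. For $1\le\delta\le N^2$ it gives $\E(1-D)^2\le Ce^{-c\delta}$, and \eqref{eq:sing} follows as in \eqref{eq:markov}. The range $\delta>N^2$ is covered in Appendix~\ref{sec:large}.
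\end{proof}

\appendix

\section{Two estimates for the FK-Ising model without disorder}\label{sec:pure}

Both proofs use only the properties listed in Section~\ref{sec:basic}.

\begin{proof}[Proof of Lemma~\ref{lem:chi}]
For $T<T_c$ we use $\chi\le n^2$. Suppose $T\ge T_c$. Given $x,y\in\lamn$, let $d_x=N-\Vert x\Vert_\infty$ and $k=\lfloor\Vert x-y\Vert_\infty/3\rfloor$. The boxes around $x$ and $y$ with radii $\min\{d_x,k\}$ and $\min\{d_y,k\}$ lie in $\lamn$ and share no edge. If $x\leftrightarrow y$, possibly through $\gamma$, then in each box an open path joins the center to the boundary. By DMP and CBC,
$$
\phi(x\leftrightarrow y)\le\pi(\min\{d_x,k\})\,\pi(\min\{d_y,k\})\le\big(\pi(d_x)+\pi(k)\big)\big(\pi(d_y)+\pi(k)\big).
$$
For $0\le j\le N$, at most $CN$ sites have $d_x=j$, and at most $C(j+1)N^2$ pairs have $k=j$.

If $T>T_c$, we bound the right side by $\pi(d_x)\pi(d_y)+3\pi(k)$ and obtain
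$$
\chi\le\Big(CN\sum_{j\ge0}e^{-cj}\Big)^2+CN^2\sum_{j\ge0}(j+1)e^{-cj}\le CN^2.
$$
If $T=T_c$, we bound it by $\pi(d_x)^2+\pi(d_y)^2+2\pi(k)^2$ and obtain
\[
\chi\le CN^3\sum_{j=0}^N(j+1)^{-1/4}+CN^2\sum_{j=0}^N(j+1)^{3/4}\le CN^{15/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:big}]
With probability at least $c$ there is an open circuit in $\Lambda_M\setminus\Lambda_{M/2}$ around $\Lambda_{M/2}$. Condition on the outermost one, $\Gamma$. The edges inside $\Gamma$ then have the wired law.

Let $x$ be one of the at least $cM^2$ sites of $U_M\cap\Lambda_{M/2-1}$. Since $\Gamma\subset x+\Lambda_{2M}$, DMP and CBC show that $x\leftrightarrow\Gamma$ with conditional probability at least $\pi(2M)$. By FKG and finite energy, $x$ is both ringed and connected to $\Gamma$ with conditional probability at least $(p/2)^8\pi(2M)$. Any path from $x$ to $\Gamma$ meets $R_x$, so the rings of all such sites lie in the cluster of $\Gamma$. Therefore
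$$
\phi^\f_M[X_M]\ge cM^2\pi(2M)\ge cM^{2\alpha}.
$$
Distinct rings are disjoint, so $X_M\le\max_\cC|\cC|$, and Lemma~\ref{lem:chi} gives $\phi^\f_M[X_M^2]\le CM^{4\alpha}$. The Paley--Zygmund inequality completes the proof.
\end{proof}

\section{Very strong disorder}\label{sec:large}

Here $D$ and $\delta$ refer to either model. The bound \eqref{eq:det} holds for both, since for the RFIM it is weaker than \eqref{eq:ising-det}.

\begin{proof}[Proof of \eqref{eq:ising-sing} and \eqref{eq:sing} for $N^2<\delta\le KN^2\ln(3N)$]
If $N<64$, then $\delta$ is bounded and the event in question is empty for small $c$. Let $N\ge64$, and note that $\eps\ge\delta/N>N$. Call $x\in U_N$ weak if $\min\{|h_x|,|h_{R_x}|\}<1/N$. Sites are weak independently, each with probability at most $2/N$. So the probability that at least half of them are weak is at most
$$
2^{|U_N|}(2/N)^{|U_N|/2}\le N^{-|U_N|/4}\le e^{-c\delta}.
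$$
Outside this event, at least half of the sites have $Y_x\ge\tanh^4(1/T)$. Then \eqref{eq:det} gives $(1-D)^2\le e^{-cN^2}\le C/\delta$.
\end{proof}

\begin{prop}\label{prop:range}
Fix $T>0$ and $c_0\in(0,1)$. There is $K=K(T,c_0)$ such that, in either model, the inequality $\P(D<1-c_0^{-1}\delta^{-1/2})\le c_0^{-1}e^{-c_0\delta}$ fails whenever $\delta>KN^2\ln(3N)$.
\end{prop}

\begin{proof}
Suppose that the inequality holds and that $\delta>\max\{N^2,e^4c_0^{-2}\}$. Consider the event that $|h_x|\le1/(\lambda n)$ for all $x\in\lamn$. Since $\lambda n\le C\delta^2$, its probability is at least $\delta^{-CN^2}$. On this event the field multiplies the weight of every configuration by a factor in $[e^{-1},e]$, so $1-D\ge e^{-2}>c_0^{-1}\delta^{-1/2}$. It follows that $\delta^{-CN^2}\le c_0^{-1}e^{-c_0\delta}$. Hence $\delta/\ln\delta\le C'N^2$ with $C'=C'(T,c_0)$, which forces $\delta\le KN^2\ln(3N)$ for a suitable $K$.
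\end{proof}

\end{document}
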